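\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Pic}{Pic}
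\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Cohomology sheaves and Orlov's rationality conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F08; Secondary 14J26, 16E40}
\keywords{Exceptional collection, rational surface, semibrick, cohomology sheaf}

\begin{abstract}
Lin and Zhang proved that a smooth projective complex surface is rational if it carries a full exceptional collection with at most one member that is not a line bundle, or with at most three blocks. We give a short proof of this theorem. In the line-bundle case we replace the theory of heights, with its bar complexes and spectral sequences, by two elementary facts. If the maps between the line bundles vanish only along curves of nonnegative canonical degree, then all objects that they generate have locally free cohomology on one dense open set. On the other hand, the residue field of a point on a surface has no free resolution of length one. The same proof allows a whole block of arbitrary objects next to the line bundles. For three blocks we shorten the original argument.
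\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Exceptional collections and rationality}

Orlov conjectured that a smooth projective variety with a full exceptional collection is rational. This is now known to fail in every dimension from four on \cite{LZZ26}, but for surfaces it remains open. The difficulty is to make use of fullness, since exceptional collections of maximal length exist on surfaces of general type \cite{BGKS15} and need not be full even on rational surfaces \cite{Kra24}.

Brown and Shipman settled the case of strong collections of line bundles \cite{BS17}. Lin and Zhang removed strongness in \cite{LZ26a}, and then obtained the following theorem. A \emph{block} is a set of consecutive members of a collection with no morphisms of any degree between distinct members.

\begin{theorem}[{\cite[Theorem~1.3]{LZ26b}}]\label{thm:main}
A smooth connected projective complex surface $X$ is rational if $\Db(X)$ has a full exceptional collection such that
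\begin{enumerate}[(i)]
  \item the collection is a union of at most three blocks, or
  \item at most one member of the collection is not a shifted line bundle.
\end{enumerate}
\end{theorem}

The purpose of this paper is to prove Theorem~\ref{thm:main} in a simpler way. Nearly all the work in the known proof is spent on part~(ii), and this is where our argument is different.

\subsection{Line bundles and cohomology sheaves}

Let $(L_1,\dots,L_n)$ be an exceptional collection of line bundles on a surface. A \emph{Hom divisor} is the zero divisor of a nonzero map $L_i\to L_j$ with $i<j$. We call a divisor \emph{$K$-nonnegative} if $K_X\cdot C\ge0$ for each of its components $C$.

\begin{theorem}[Theorem~\ref{thm:free}]\label{thm:intro-free}
If all Hom divisors are $K$-nonnegative, there is a dense open subset of $X$ on which every object of $\langle L_1,\dots,L_n\rangle$ has locally free cohomology sheaves.
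\end{theorem}

To prove this, we add the line bundles one at a time and replace the target of a nonzero map by its cokernel. The result is a set of generating sheaves with no maps between them. Their iterated extensions are closed under kernels and cokernels, and the theorem follows.

A block has the same property for a trivial reason. But the two components of a semiorthogonal decomposition cannot both have it: the decomposition triangle of a general skyscraper sheaf would resolve the residue field by two free modules. After a deformation and a contraction, which deal with $(-1)$-curves, we obtain a statement that contains Theorem~\ref{thm:main}(ii).

\begin{theorem}[Theorem~\ref{thm:one-block}]\label{thm:intro-block}
If a smooth connected projective complex surface has a full exceptional collection whose members outside one block are shifted line bundles, then it is rational.
\end{theorem}

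\subsection{Relation to previous work}

In \cite{LZ26b}, part~(ii) rests on a version with coefficients of Kuznetsov's height \cite{Kuz15}. The height of a point is computed from a bar spectral sequence, using a second filtration and the structure theory of \cite[Section~3]{LZ26a} for the algebra of maps between the line bundles and its module of first extensions. Sections~\ref{sec:general-point} and~\ref{sec:line-bundles} replace all of this. They use only Serre duality, Riemann--Roch and exact sequences of sheaves, and they also recover the value of the height (Remark~\ref{rem:height}).

Two other parts of the proof are due to Lin and Zhang, and we only shorten them. The reduction in Section~\ref{sec:one-block}, which moves the centres of the blowups and contracts an exceptional curve, comes from \cite[Sections~3.4--3.7]{LZ26a} and \cite[Section~8]{LZ26b}. We put the arbitrary objects last, so that they never have to be mutated. The use of the Euler derivation in Section~\ref{sec:three-blocks} comes from \cite[Theorems~9.1 and~9.6]{LZ26b}. Our version needs neither an $A_\infty$ model nor a passage to a strong collection. Both parts are proved in full here, and no result of \cite{LZ26a,LZ26b} is assumed.

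The remaining ideas also have precedents. The closest to Proposition~\ref{prop:semibrick} is in the work of Kuznetsov, Liu and Perry \cite[Section~6]{KLP26}. To induce $t$-structures, they trade the standard exceptional line bundles on an Enriques surface for line bundles and sheaves on rational curves with no maps between them. Lemma~\ref{lem:ringel} is Ringel's \cite{Rin76}, and Lemma~\ref{lem:two-components} is modelled on Rouquier's lower bound for the dimension of a derived category \cite[Section~7]{Rou08}. Lemma~\ref{lem:curve} is a variant of \cite[Lemma~3.3 and Proposition~3.4]{LZ26a} that avoids the Picard group of a nonreduced curve. Playing sections of the canonical bundle against semiorthogonality is the method of Kawatani and Okawa \cite{KO18}.

Apart from classical surface theory and mutations, we quote Orlov's blowup formula, Hu's deformation theorem and, for part~(i) only, the Hochschild--Kostant--Rosenberg description of Hochschild cohomology. All three are also used in \cite{LZ26b}.

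\subsection{Organization}

Sections~\ref{sec:general-point} and~\ref{sec:line-bundles} prove Theorem~\ref{thm:intro-free}. Section~\ref{sec:one-block} proves Theorem~\ref{thm:intro-block}, and Section~\ref{sec:three-blocks} proves Theorem~\ref{thm:main}(i).

\subsection{Conventions}

Surfaces are smooth, connected and projective over $\C$, and sheaves are coherent. In a decomposition $\langle\cA,\cB\rangle$ we have $\RHom(\cB,\cA)=0$. The triangulated subcategory generated by an exceptional collection is admissible, hence thick. We write $\cH^q(F)$ for the cohomology sheaves of a complex $F$, and $\omega=\cO_X(K_X)$. Blocks may be empty, and rational curves may be singular.

\section{Cohomology sheaves at a general point}\label{sec:general-point}

Let $X$ be a surface. We call a subcategory of $\Db(X)$ \emph{generically free} if there is a single dense open subset of $X$ on which the cohomology sheaves of all its objects are locally free. The category generated by a block is generically free, because its objects are finite direct sums of shifts of the members of the block.

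\subsection{The obstruction}

\begin{lemma}\label{lem:two-components}
There is no semiorthogonal decomposition $\Db(X)=\langle\cA,\cB\rangle$ in which both $\cA$ and $\cB$ are generically free.
\end{lemma}

\begin{proof}
Otherwise choose a closed point $x$ in both open sets, and a triangle $B\to\cO_x\to A$ with $A\in\cA$ and $B\in\cB$. Taking stalks of cohomology sheaves at $x$ gives an exact sequence
\[
  0\longrightarrow\cH^{-1}(A)_x\longrightarrow\cH^0(B)_x\longrightarrow\C\longrightarrow\cH^0(A)_x .
\]
The last map is zero because its target is free. So the residue field of $\cO_{X,x}$ has a free resolution of length one, whereas its projective dimension is two.
\end{proof}

\subsection{Semibricks}

A \emph{semibrick} is a set $\Sigma$ of sheaves such that $\End(F)=\C$ and $\Hom(F,F')=0$ for all distinct $F,F'\in\Sigma$. Let $\cW(\Sigma)$ be the category of sheaves that have a finite filtration with factors in $\Sigma$.

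\begin{lemma}[Ringel \cite{Rin76}]\label{lem:ringel}
For a semibrick $\Sigma$, the category $\cW(\Sigma)$ is closed under kernels, cokernels and extensions. Hence every object of the triangulated category generated by $\Sigma$ has its cohomology sheaves in $\cW(\Sigma)$.
\end{lemma}

\begin{proof}
Closure under extensions is clear. Let $f\colon F\to F'$ be a map in $\cW(\Sigma)$, with filtrations $F_\bullet$ and $F'_\bullet$. We use induction on the length of $F_\bullet$, the case $F=0$ being trivial. If $f(F_1)=0$, the induced map $F/F_1\to F'$ has the same cokernel as $f$, and $\ker f$ is an extension of its kernel by $F_1$. Otherwise let $m$ be minimal with $f(F_1)\subset F'_m$. The map $F_1\to F'_m/F'_{m-1}$ is nonzero, so it is an isomorphism. Thus $f$ is injective on $F_1$ and $F'_m=F'_{m-1}\oplus f(F_1)$. It follows that $F'/f(F_1)$ lies in $\cW(\Sigma)$, and that $F/F_1\to F'/f(F_1)$ has the same kernel and cokernel as $f$. This completes the induction. The last assertion follows from the long exact cohomology sequence of a cone.
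\end{proof}

\section{Line bundles and their Hom divisors}\label{sec:line-bundles}

Let $(L_1,\dots,L_n)$ be an exceptional collection of line bundles on a surface $X$.

\subsection{A vanishing lemma}

Let $D$ be the Hom divisor of a map $L_i\to L_j$. Exceptionality gives $R\Gamma(\cO_X)=\C$ and $R\Gamma(\cO_X(-D))=\RHom(L_j,L_i)=0$. Therefore $D\ne0$ and
\begin{equation}\label{eq:tree}
  H^0(\cO_D)=\C,\qquad H^1(\cO_{D'})=0\quad\text{for all }0<D'\le D,
\end{equation}
where we use that $\cO_{D'}$ is a quotient of $\cO_D$. In particular $D$ is connected and its components are smooth rational curves, as observed in \cite{Ela16}.

\begin{lemma}\label{lem:curve}
Let $N$ be a line bundle on a $K$-nonnegative Hom divisor $D$. If $H^0(N\otimes\omega)=0$, then $H^0(N)=0$.
\end{lemma}

\begin{proof}
A nonzero section of $N$ generates a subsheaf $\cO_{D'}\subset N$, for a closed subscheme $D'$ of $D$. Since $N$ has no nonzero subsheaf of finite length, $D'$ is a divisor on $X$ with $0<D'\le D$. By Riemann--Roch and \eqref{eq:tree},
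\[
  \chi(\cO_{D'}\otimes\omega)=\chi(\cO_{D'})+K_X\cdot D'\ge1 .
\]
So the subsheaf $\cO_{D'}\otimes\omega$ of $N\otimes\omega$ has a nonzero section.
\end{proof}

\subsection{A generating semibrick}

\begin{proposition}\label{prop:semibrick}
If all Hom divisors are $K$-nonnegative, then $\langle L_1,\dots,L_n\rangle$ is generated as a triangulated category by a finite semibrick $\Sigma$, each member of which is either one of the $L_i$ or a line bundle on a Hom divisor.
\end{proposition}

\begin{proof}
We use induction on $n$, starting from $\Sigma=\emptyset$ for $n=0$. Let $\Sigma'$ be such a semibrick for $(L_2,\dots,L_n)$, and put $L=L_1$. By semiorthogonality,
\begin{equation}\label{eq:orth}
  \RHom(F,L)=0\qquad\text{for all }F\in\Sigma'.
\end{equation}
If $F\in\Sigma'$ is a line bundle on a Hom divisor, then $\Hom(L,F\otimes\omega)=\Ext^2(F,L)^\vee=0$, and so $\Hom(L,F)=0$ by Lemma~\ref{lem:curve}. If $L$ has no nonzero map to a line bundle $L_j\in\Sigma'$ either, we take $\Sigma=\Sigma'\cup\{L\}$.

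Otherwise let $j$ be minimal such that $L_j\in\Sigma'$ and $\Hom(L,L_j)\ne0$. Choose a nonzero map $L\to L_j$, with zero divisor $D$ and cokernel $T=L_j|_D$, and put
\[
  \Sigma=(\Sigma'\setminus\{L_j\})\cup\{L,T\}.
\]
This set generates $\langle L_1,\dots,L_n\rangle$. We have $\End(T)=\C$ by \eqref{eq:tree}, and $\Hom(T,L)=0$ because $T$ is torsion. For $F\in\Sigma'\setminus\{L_j\}$, the sequence $0\to L\to L_j\to T\to0$ and \eqref{eq:orth} give
\[
  \Hom(T,F)\subset\Hom(L_j,F)=0,\qquad\Hom(F,T)=\Hom(F,L_j)=0 .
\]
It remains to prove that $\Hom(L,T)=0$, and that $\Hom(L,L_k)=0$ for $L_k\in\Sigma'$ with $k>j$. For any $k\ge j$ consider the restriction sequence
\begin{equation}\label{eq:restriction}
  0\longrightarrow L_k\otimes L_j^{-1}\longrightarrow L_k\otimes L^{-1}\longrightarrow N_k\longrightarrow0,\qquad N_k=(L_k\otimes L^{-1})|_D .
\end{equation}
After tensoring it with $\omega$, Serre duality gives an exact sequence
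\[
  \Ext^2(L_k,L)^\vee\longrightarrow H^0(N_k\otimes\omega)\longrightarrow\Ext^1(L_k,L_j)^\vee,
\]
whose outer terms vanish because the collection is exceptional. By Lemma~\ref{lem:curve}, $H^0(N_k)=0$. For $k=j$ this says that $\Hom(L,T)=0$. For $k>j$ and $L_k\in\Sigma'$, the sequence \eqref{eq:restriction} now gives $\Hom(L,L_k)=\Hom(L_j,L_k)=0$.
\end{proof}

\begin{theorem}\label{thm:free}
If all Hom divisors are $K$-nonnegative, then $\langle L_1,\dots,L_n\rangle$ is generically free.
\end{theorem}

\begin{proof}
Let $\Sigma$ be as in Proposition~\ref{prop:semibrick}, and let $U$ be the complement of the supports of its torsion members. On $U$ each member of $\Sigma$ is zero or a line bundle, so every sheaf in $\cW(\Sigma)$ is locally free on $U$. Apply Lemma~\ref{lem:ringel}.
\end{proof}

\begin{remark}\label{rem:height}
Although we do not need it, the height of a point can be read off at once. Let $n\ge1$ and $x,y\in U$, and let $Q\to\cO_y$ be the right projection to $\cB=\langle L_1,\dots,L_n\rangle$. The height in \cite[Theorem~1.2]{LZ26b} is the lowest nonzero degree of $\RHom(\cO_x,Q)$. By Lemma~\ref{lem:ringel}, $\cB$ is closed under truncation. The composite $\tau_{<0}Q\to Q\to\cO_y$ is zero, so adjunction gives $\tau_{<0}Q=0$. Also $\cH^0(Q)$ is nonzero on $U$, since it surjects onto $\cO_y$. As the cohomology sheaves of $Q$ are free near $x$, we have $\dim\Ext^{q+2}(\cO_x,Q)=\rk\cH^q(Q)$ for all $q$. Hence the height is two.
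\end{remark}

\section{Rationality with one arbitrary block}\label{sec:one-block}

\begin{theorem}\label{thm:one-block}
Let $X$ be a surface with a full exceptional collection whose members outside one block are shifted line bundles. Then $X$ is rational.
\end{theorem}

We say that a full exceptional collection has \emph{type $n$} if it has the form $(L_1,\dots,L_n,\bG)$, with line bundles $L_i$ and a block $\bG$. A collection as in the theorem can be brought to this form. Indeed, we may drop the shifts, and the Serre functor turns a decomposition $\langle\cA,\cB\rangle$ into $\langle\cB\otimes\omega,\cA\rangle$, which moves the line bundles following the block to the front. If $K_X$ is nef, Theorem~\ref{thm:free} and Lemma~\ref{lem:two-components} already exclude such a collection. The rest of this section deals with nonminimal surfaces.

\subsection{Nonrational surfaces}

The following facts are classical; see \cite{Bea96} and \cite[Chapter~IV]{Kol96}.

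\begin{lemma}\label{lem:classical}
Let $X$ be a nonrational surface with a full exceptional collection. Then
\[
  H^1(X,\cO_X)=0,\qquad H^0(X,\omega^{2})\ne0,\qquad H^0(X,T_X)=0 .
\]
Its minimal model $S$ has nef canonical class and contains at most countably many rational curves.
\end{lemma}

\begin{proof}
The finitely generated group $K_0(X)$ surjects onto $\Pic(X)$ by the determinant. So $\Pic^0(X)=0$, that is, $H^1(\cO_X)=0$, and Castelnuovo's criterion gives $H^0(\omega^2)\ne0$. Hence $K_S$ is nef, and neither $S$ nor $X$ is uniruled. The maps in each of the countably many components of $\Hom(\PP^1,S)$ therefore sweep out at most a curve. Finally, $\Aut^0(X)$ preserves a very ample line bundle, so it is a linear algebraic group. If it were nontrivial it would contain $\mathbb G_a$ or $\mathbb G_m$, whose orbits would make $X$ uniruled. Thus its Lie algebra $H^0(T_X)$ is zero.
\end{proof}

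\subsection{Moving the centres}

We use Hu's theorem \cite[Theorem~3.3 and Proposition~3.9]{Hu19} in the following form. \emph{Let $\cX\to B$ be a smooth projective family with connected fibres over a smooth complex variety. A full exceptional collection on the fibre over a closed point $b$ extends, over an \'etale neighbourhood of $b$, to a sequence of perfect complexes whose derived restriction to every closed fibre is a full exceptional collection.}

\begin{lemma}\label{lem:deform}
If some nonrational surface has a collection of type $n$, then there is a nonrational surface with a collection of type $n$ for which every Hom divisor is either $K$-nonnegative or a $(-1)$-curve.
\end{lemma}

\begin{proof}
The given surface $X$ is obtained from its minimal model $S$ by $r\ge0$ successive point blowups. All such surfaces occur in one family $\cX_r\to B_r$ (see \cite{Roe04}): start with $\cX_0=S$ over a point $B_0$, put $B_{k+1}=\cX_k$, and let $\cX_{k+1}$ be the blowup of the diagonal in $\cX_k\times_{B_k}\cX_k$. This family is smooth and projective, $B_r$ is smooth and irreducible, and the tuples of distinct points of $S$ form a dense open subset of $B_r$.

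Extend the collection over an \'etale neighbourhood of a point with fibre $X$. Being a line bundle on a fibre is an open condition by properness, and so is the vanishing of $\RHom$ between two members. Hence all fibres over a nonempty open subset of $B_r$ have a collection of type $n$. By Lemma~\ref{lem:classical}, a very general one is a blowup $\pi\colon Y\to S$ at distinct points that lie on no rational curve.

Let $D$ be a Hom divisor on $Y$. A component $C$ of $D$ that is not contracted by $\pi$ maps to a rational curve. So it misses the exceptional curves, and $K_Y\cdot C=K_S\cdot\pi(C)\ge0$. Since $D$ is connected, either it is $K$-nonnegative or $D=mE$ for one exceptional curve $E$. In the second case \eqref{eq:tree} gives $1=\chi(\cO_{mE})=m(m+1)/2$, so $m=1$.
\end{proof}

\subsection{Contracting a Hom divisor}

For the contraction $f\colon Y\to Y'$ of a $(-1)$-curve $E$, Orlov's formula \cite[Theorem~4.3]{Orl93} states that $Lf^*$ is fully faithful and that $\Db(Y)=\langle\cO_E(-1),Lf^*\Db(Y')\rangle$.

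\begin{lemma}\label{lem:contract}
Let $Y$ have a collection $(L_1,\dots,L_n,\bG)$ of type $n$ whose Hom divisors are $K$-nonnegative or $(-1)$-curves. If the second case occurs, then some blowdown of $Y$ has a collection of type $n-1$.
\end{lemma}

\begin{proof}
Choose $i<j$, with $j-i$ minimal, such that $L_j\simeq L_i(E)$ for a $(-1)$-curve $E$. Twist the collection so that $L_i\cdot E=0$. Then $T=\cO_E(-1)$ is the cokernel of $L_i\to L_j$. For a line bundle $M$ with $M\cdot E=t$, restriction to $E$ and Serre duality give
\begin{equation}\label{eq:E-homs}
  \RHom(M,T)=R\Gamma(\PP^1,\cO(-t-1)),\qquad\RHom(T,M)=R\Gamma(\PP^1,\cO(t))[-1].
\end{equation}

Suppose that $i<k<j$. Semiorthogonality gives
\[
  \RHom(L_k,L_j)=\RHom(L_k,T),\qquad\RHom(L_i,L_k)=\RHom(T,L_k)[1].
\]
By \eqref{eq:E-homs}, one of these complexes is nonzero and concentrated in degree zero. A corresponding Hom divisor $D$ has $\chi(\cO_Y(D))>0$ and $\chi(\cO_Y(-D))=0$, so $K_Y\cdot D<0$ by Riemann--Roch. Then $D$ is a $(-1)$-curve, contrary to the minimality of $j-i$. Thus $j=i+1$.

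Since $\RHom(L_i,T)=0$, we have $\RHom(L_i,L_{i+1})=\C$, and left mutation turns $(L_i,L_{i+1})$ into $(T,L_i)$. For $k<i$, the vanishing of $\RHom(T,L_k)$ means that $L_k\cdot E=-1$. So $\RHom(L_k,T)=\C$ is spanned by the restriction map, and right mutation turns $(L_k,T)$ into $(T,L_k(-E))$. We obtain the full exceptional collection
\[
  \bigl(T,\ L_1(-E),\dots,L_{i-1}(-E),\ L_i,\ L_{i+2},\dots,L_n,\ \bG\bigr).
\]
By Orlov's formula, the members after $T$ are the pullbacks of a full exceptional collection on the contraction of $E$. The $n-1$ line bundles have degree zero on $E$, so they descend to line bundles, and $\bG$ descends to a block.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:one-block}]
Suppose that some nonrational surface has a collection of type $n$, and take $n\ge0$ minimal. Choose the surface and the collection $(L_1,\dots,L_n,\bG)$ as in Lemma~\ref{lem:deform}. By Lemma~\ref{lem:contract} and the minimality of $n$, all Hom divisors are $K$-nonnegative. Then $\langle L_1,\dots,L_n\rangle$ is generically free by Theorem~\ref{thm:free}. So is $\langle\bG\rangle$, which contradicts Lemma~\ref{lem:two-components}.
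\end{proof}

A single object is a block, so this proves Theorem~\ref{thm:main}(ii).

\section{Rationality with three blocks}\label{sec:three-blocks}

Let $\cE$ be the dg endomorphism algebra of the direct sum of a full exceptional collection on $X$. Derived Morita theory \cite{Kel06,Toe07} and the Hochschild--Kostant--Rosenberg isomorphism \cite{Cal05} give
\begin{equation}\label{eq:hkr}
  \HH^t(\cE)\simeq\bigoplus_{p+q=t}H^q\bigl(X,\textstyle\bigwedge^pT_X\bigr),
\end{equation}
and the left side depends only on the quasi-isomorphism class of $\cE$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $(E_1,\dots,E_N)$ be a full exceptional collection in three blocks, and suppose that $X$ is not rational. By \eqref{eq:hkr}, Serre duality and Lemma~\ref{lem:classical},
\[
  \HH^1(\cE)=0,\qquad\HH^4(\cE)\simeq H^0(X,\omega^2)^\vee\ne0 .
\]

Put $A=H^*(\cE)$ and let $e_i$ be the identity of $E_i$, so that $e_jAe_i=\Ext^*(E_i,E_j)$. Let $\cE'\subset\cE$ be spanned by the $e_i$, by cocycles representing bases of the Ext spaces from each block to the next, and by the whole morphism complexes from the first block to the third. This is a quasi-isomorphic dg subalgebra. Projecting the last complexes onto their cohomology, by chain maps sending each cocycle to its class, gives a quasi-isomorphism of dg algebras $\cE'\to A$. So $\HH^*(\cE)=\HH^*(A)$.

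Write $A=R\oplus J$, where $R=\bigoplus_i\C e_i$ and $J=\bigoplus_{i<j}e_jAe_i$. Since $R$ is separable, $\HH^*(A)$ is computed by the normalized cochains $C^{p,q}$, the $R$-bimodule maps $J^{\otimes_Rp}\to A$ of degree $q$. They have total degree $p+q$, and the differential has bidegree $(1,0)$. There are only three blocks, so $C^{p,q}=0$ for $p\ge3$.

The Euler derivation $a\mapsto\deg(a)\,a$ is a cocycle in $C^{1,0}$. As $\HH^1(A)=0$, it is the commutator with an element $\sum_il_ie_i$ of $C^{0,0}=R$. This means that $e_jAe_i$ is concentrated in degree $l_j-l_i$ for all $i,j$. Adding degrees along a path, we see that the same holds for $e_jJ^{\otimes_Rp}e_i$. Hence $C^{p,q}=0$ for $q\ne0$. There are then no nonzero cochains of total degree four, which contradicts $\HH^4(A)\ne0$.
\end{proof}

\end{document}
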